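\documentclass[a4paper,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Fermi edge singularity in a junction with a fluctuating bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain exact results for the Fermi edge singularity of a tunnel junction
whose bias is any stationary ergodic process with finite variance. A defect
opens the barrier for a time $t_f$, and we study the overlap of the Fermi
seas with their unperturbed state. The mean logarithm of the overlap has
terms proportional to $t_f$ and to $\log t_f$. We find both coefficients to
all orders in the transmission, in terms of one positive measure which
reduces to the function $P(E)$ of tunneling theory at weak transmission.
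The complex exponent is fixed by the reflection phases and by the one-sided
derivatives of the decay rate with respect to the mean bias. The known
exponents in equilibrium and at constant bias are special cases of this
formula. The exponent can be extracted from a single realization of the
noise, and has a closed form for slow noise and for random trains of
Lorentzian pulses.
\end{abstract}
\maketitle

Mesoscopic conductors can now be driven by almost any voltage waveform,
including pulses which carry a single electron \cite{Dubois}, and every real
source adds noise of its own. The effect of a fluctuating bias on a weak
tunnel current is described by $P(E)$ theory \cite{IN}. Much less is known
about the many-electron response when the transmission is not small and the
waveform is not periodic.

The Fermi edge singularity (FES) is a good place to study this question. In
equilibrium, switching on a scatterer makes the overlap of a Fermi gas with
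its initial state decay as a power of time, with an exponent set by the phase
shifts \cite{Mahan,ND}. Following work by Ng \cite{Ng}, Muzykantskii,
d'Ambrumenil and Braunecker (MDB) showed that a constant bias adds an
exponential decay and makes the phase shifts complex \cite{MDB}.

We consider the device of MDB, in which two electrodes at zero temperature
are connected only while a defect in the barrier is excited. The bias is now
$V(t)=V_0+v(t)$, where $v$ is a stationary ergodic process with
$\langle v\rangle=0$ and $\langle v^2\rangle<\infty$. Angular brackets denote
the average over waveforms. The noise need not be weak, slow or Gaussian.
Constant, periodic and quasiperiodic voltages are included as special cases.
We compute the decay rate, the threshold shift and the exponent for every such
process. We also show that the random terms cancel from a ratio of four
overlaps, leaving a pure power law for almost every waveform. This last result
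extends to any number of channels.

The constant-bias theory has been extended to the open-line contribution
\cite{dAM}, to general stationary energy distributions \cite{AL} and to
non-zero temperature \cite{Br}. Its asymptotics have been refined using
Toeplitz determinants with jumps \cite{GGM}, for which there is now a matrix
theorem \cite{BEV}. These results concern a scatterer and a bias which are
static between the switching events. Zhou and Ng solved the FES in an ac field
for a single channel, where the scattering matrices at different times commute
and there is no exponential decay \cite{ZN}. For periodic driving of several
channels, the term linear in time is known from counting statistics
\cite{ILL,MA,VNB}. We know of no earlier calculation of the exponent for a
random, non-commuting scattering matrix.

Like MDB, we start from the matrix Riemann-Hilbert (RH) problem of
Muzykantskii and Adamov (MA) \cite{MA}. Their asymptotic solution uses the
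exponential decay of $e^{\pm iVt}$ away from the real axis, which is lost when
the spectrum of the drive extends to zero frequency. We borrow instead the
method of oscillating test functions from the theory of random media
\cite{MT,PV}. It replaces the fluctuating scattering matrix by a constant,
generally non-unitary, effective matrix. For almost periodic functions this
matrix is known in factorization theory as the geometric mean \cite{BKS}.

We set $\hbar=e=1$ and count $V$ as positive when it raises the Fermi level of
electrode 1. The scattering matrix is the identity when the defect is in its
ground state. In the excited state it has eigenvalues $e^{-2i\delta_j}$, and
we write it as
\begin{equation}
S^e=e^{i\alpha}e^{iA^e},\qquad
e^{iA^e}=\begin{pmatrix} r&q\\-q^*&r^*\end{pmatrix},\qquad
r=\sqrt R\,e^{i\eta}.
\end{equation}
Here $\alpha=-(\delta_1+\delta_2)$, and $A^e$ is Hermitian with eigenvalues
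$\pm(\delta_1-\delta_2)$. The reflection phases are
$\alpha_{1,2}=\alpha\pm\eta$ and the transmission is $T=1-R$. We assume
\begin{equation}
|\delta_1-\delta_2|<\pi,\qquad R>0,\qquad |\eta|<\pi .
\label{eq:range}
\end{equation}
For phase shifts in $(-\pi/2,\pi/2)$ this excludes only the case in which $r$
is real and non-positive.

Let $\chi(t_1,t_2)$ be the overlap between the states evolved with and without
the defect excited from $t_1$ to $t_2=t_1+t_f$. We use the adiabatic
scattering description of \cite{MA,MDB}, with scattering matrix
$(S^e)^{g(t)}$. The function $g$ equals one on $[t_1,t_2]$ and falls smoothly
to zero, with a fixed profile, within a time $\xi_0^{-1}$ on either side. A
gauge transformation moves the bias into the matrices
\begin{equation}
A(t)=e^{i\phi\tau_3/2}A^ee^{-i\phi\tau_3/2},\qquad
S(t)=e^{iA(t)},\qquad \sigma(t)=e^{ig(t)A(t)},
\end{equation}
where $\phi'=V$ and $\tau_j$ are the Pauli matrices. The overlap does not
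depend on $\phi(0)$. We take this phase to be uniformly distributed, so that
$u=e^{i\phi}$ and $S$ are stationary.

The Fermi distribution $f$ has kernel $i/[2\pi(t-t'+i0)]$ and projects onto
the functions $e^{i\omega t}$ of positive frequency $\omega$. With
$W(\sigma)=f\sigma f$ acting on the range of $f$, the formulas of
\cite{MA,MDB} read
\begin{align}
\log\chi&=\int g\Big[-i\omega_e+\frac{V(t)}{2\pi}(\log S^e)_{11}\Big]dt
 +C_\alpha+C, \label{eq:logchi}\\
C&=\Tr\big[\log W(\sigma)-W(\log\sigma)\big]
 =\frac{i}{2\pi}\int_0^1d\lambda\int dt\,\tr\big(Y_+'Y_+^{-1}\,igA\big).
\label{eq:C}
\end{align}
Here $\omega_e$ is the equilibrium threshold. The scalar phase contributes the
usual term $C_\alpha=-(\alpha^2/2\pi^2)\log\xi_0t_f+\mathrm{const}+o(1)$,
which separates because $\tr A=0$. The matrix $Y(z)$ is analytic off the real
axis, tends to one at infinity, and has boundary values $Y_\pm=Y(t\pm i0)$
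with $Y_-=e^{i\lambda gA}Y_+$. Equations (\ref{eq:logchi}) and (\ref{eq:C})
define our model, and we make no further approximation.

We first recall the known exponents. Both give
$\chi\propto t_f^{-\beta}$, apart from an exponential factor, with
\begin{equation}
\beta=\frac{\alpha^2+\theta^2}{2\pi^2}.
\label{eq:beta}
\end{equation}
In equilibrium $e^{i(\alpha\pm\theta)}$ are the eigenvalues of $S^e$, so that
$\cos\theta=\sqrt R\cos\eta$ \cite{YY}. At constant bias $V>0$ they are
replaced by $S^e_{11}$ and $1/S^{e*}_{22}$ \cite{MDB,noteMDB}. Then
$\theta=\eta-\frac i2\log R$, and $|\chi|$ decays at the rate
$-(V/4\pi)\log R$.

For a fluctuating bias we find
\begin{equation}
\langle\log\chi(0,t_f)\rangle
=-i\Big(\omega_e-\frac{\alpha_1V_0}{2\pi}\Big)t_f-\Gamma t_f
 -\beta\log\xi_0t_f+o(\log t_f).
\label{eq:main}
\end{equation}
The linear term is self-averaging, in that $t_f^{-1}\log\chi$ converges in
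mean to its coefficient. The remainder tends to a finite constant if the bias
is constant or periodic. It also does so if $u$ is mixing in the following
sense: the correlation coefficient of any two functionals of $u$, which depend
on times before $0$ and after $\tau$ respectively, is at most $\rho(\tau)$,
with $\int_0^\infty\rho\,d\tau<\infty$. Telegraph noise is an example
\cite{noteTel}.

To specify $\Gamma$ and $\beta$, consider the Hilbert space of functionals of
the waveform, with scalar product $\langle a^*b\rangle$. Let $K=-i\partial_t$
generate time translations, and let $|1\rangle$ be the constant functional.
Let $F$ be the spectral projector onto $K\ge0$, and $\Pi_x$ that onto $K-v<x$.
We define a measure $\mu$ on the energy axis by
\begin{equation}
\mu(E<x)=\log\,\langle1|(1-TF\Pi_xF)^{-1}|1\rangle .
\label{eq:mu}
\end{equation}
The geometric series for the inverse converges for every $T<1$. Since $\Pi_x$
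increases from $0$ to $1$, the measure is positive and has total mass
$-\log R$. It depends on $T$ and on the statistics of $v$, but not on $V_0$ or
on the reflection phases. Let $\mu_<$, $\mu_0$ and $\mu_>$ be its masses
below, at and above $E=V_0$. Then
\begin{align}
\Gamma&=\frac1{4\pi}\int|V_0-E|\,d\mu(E),\qquad \int E\,d\mu(E)=0,
\label{eq:Gamma}\\
\cos\theta&=e^{-\mu_0/2}\cos\Big[\eta+\frac i2(\mu_<-\mu_>)\Big],
\qquad|\re\theta|<\pi ,
\label{eq:theta}
\end{align}
and $\beta$ is given by (\ref{eq:beta}).

The exponent does not require an average over waveforms. Fix
$t_1<t_2<t_3<t_4$ and write $\chi_{jk}=\chi(Lt_j,Lt_k)$. With probability one,
\begin{equation}
\lim_{L\to\infty}\frac{\chi_{14}\chi_{23}}{\chi_{13}\chi_{24}}
=\left[\frac{(t_3-t_1)(t_4-t_2)}{(t_4-t_1)(t_3-t_2)}\right]^{\beta}.
\label{eq:ratio}
\end{equation}
This limit contains neither the cutoff nor an unknown amplitude. More
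generally, let $A(t)$ be any stationary $N\times N$ Hermitian process. Suppose
that there are a constant unitary matrix $B$ and a number $\kappa>0$ such that
\begin{equation}
\re\big(Be^{i\lambda A(t)}\big)\ge\kappa\qquad(0\le\lambda\le1),
\label{eq:sector}
\end{equation}
where $\re$ denotes the Hermitian part. (One can take $B=1$ if
$\sup\|A\|<\pi/2$.) Then (\ref{eq:ratio}) holds for $\chi=e^C$, with
\begin{equation}
\beta=\tr\Big(\frac{\log D}{2\pi i}\Big)^2,\qquad
D^{-1}=\overline{(FSF)^{-1}1}.
\label{eq:D}
\end{equation}
The bar denotes a time average, and the logarithm is the principal one. The
ratio is defined, and has this limit, even for sudden switching or
discontinuous $A$.

The measure $\mu$ has a simple interpretation. To first order in $T$,
(\ref{eq:mu}) gives $d\mu=TP(E)\,dE$, where
$\int P(E)e^{iEt}dE=\langle\exp(-i\int_0^tv)\rangle$. Thus $\mu$ continues
$P(E)$ to arbitrary transmission. According to (\ref{eq:Gamma}), the decay
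rate is that of a set of independent junctions with constant biases $V_0-E$
and reflection probabilities $e^{-d\mu(E)}$. The product of these
probabilities is $R$, a sum rule analogous to the Plancherel identity of the
non-linear Fourier transform \cite{TT}. Because $\mu$ has zero first moment,
noise can never reduce $\Gamma$ below its value at the constant bias $V_0$.

Without noise, all the mass of $\mu$ is at $E=0$. Equation (\ref{eq:theta})
then gives the equilibrium exponent for $V_0=0$ and the MDB exponent for
$V_0>0$. In general, let $\Gamma'_\pm$ be the right and left derivatives of
$\Gamma$ with respect to $V_0$. Eliminating $\mu$, we obtain
\begin{equation}
\cos\theta=e^{-\pi(\Gamma'_+-\Gamma'_-)}
\cos\big[\eta+i\pi(\Gamma'_++\Gamma'_-)\big].
\label{eq:slope}
\end{equation}
This relation contains neither the transmission nor the noise statistics.
Where $\Gamma$ is differentiable it reduces to $\theta=\eta+2\pi i\Gamma'$.
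That has the form of the relation proposed by Carr, Schmitteckert and Saleur
for counting statistics at constant bias \cite{CSS}. At a kink of $\Gamma$ the
two channels remain mixed at long times, and the full form (\ref{eq:slope}) is
needed.

Two cases can be solved in closed form. For slow noise, replace $V(t)$ by
$V(\epsilon t)$ and let $\epsilon\to0$ after $t_f\to\infty$. If the bias is
positive with probability $p_+$ and vanishes with probability zero, then
\begin{equation}
\theta\to\eta-i\big(p_+-\tfrac12\big)\log R .
\label{eq:slow}
\end{equation}
The second case is a train of single-electron Lorentzian pulses \cite{ILL},
$V=\sum_j2w/[(t-t_j)^2+w^2]$, whose arrival times are stationary and ergodic,
with $\langle V^2\rangle<\infty$. Here
\begin{equation}
\Gamma=-\frac{V_0}{4\pi}\log R,\qquad
2\cos\theta=r+\frac{1-Te^{-2V_0w}}{r},
\label{eq:lev}
\end{equation}
whatever the statistics of the arrival times. The decay rate does not
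distinguish the train from a constant bias. The exponent, however, moves from
its constant-bias value to its equilibrium value as the pulses are narrowed.
For $\eta=0$ the tunneling contribution $\theta^2/2\pi^2$ changes sign at
$e^{-2V_0w}=(1-\sqrt R)/(1+\sqrt R)$.

These results describe the overlap for a typical waveform, which is the Ramsey
signal of the defect \cite{Knap} when that waveform is applied repeatedly. The
noise-averaged absorption spectrum involves $\langle\chi\rangle$, which can be
dominated by rare waveforms and which we do not determine. Nor do we evaluate
the limiting constant in (\ref{eq:main}).

We now derive these results, starting with the general statement
(\ref{eq:ratio}), (\ref{eq:D}). Below, $\lesssim$ denotes an inequality up to
a constant independent of the waveform and of the length of the time window.
Norms of functions are $L^2$ norms unless marked otherwise.

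Call a bounded function $\sigma(t)$ admissible if it equals one outside a
finite interval and $\re(B\sigma)\ge\kappa$. Convex combinations of admissible
functions are admissible. For small $\epsilon>0$ we have
$\sup_t\|1-\epsilon B\sigma\|<1$. Hence $W(\sigma)$ is inverted by a geometric
series, and $\|W(\sigma)^{-1}\|\le1/\kappa$. The RH problem $Y_-=\sigma Y_+$
is solved by $Y_+=1-W(\sigma)^{-1}f(\sigma-1)$. The problem with $\sigma$
acting from the right is solved in the same way. Its solution is $Y^{-1}$,
because its product with $Y$ has no jump. On every horizontal line we
therefore have
\begin{equation}
\|Y-1\|+\|Y^{-1}-1\|\lesssim\|\sigma-1\|.
\label{eq:L2}
\end{equation}
The norm of $f$ on $L^p$ tends to one as $p\to2$. So, as in Meyers' argument
for elliptic equations \cite{Meyers}, the series converges and (\ref{eq:L2})
holds also in $L^p$ for some $p>2$.

Let $\sigma_{jk}$ belong to the window $[Lt_j,Lt_k]$. At each time the pair
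$\{\sigma_{14},\sigma_{23}\}$ coincides with $\{\sigma_{13},\sigma_{24}\}$.
All terms linear in $\log\sigma$ therefore cancel from the ratio in
(\ref{eq:ratio}), and its logarithm is
\begin{equation}
M=\Tr\big[\log W(\sigma_{14})+\log W(\sigma_{23})
-\log W(\sigma_{13})-\log W(\sigma_{24})\big].
\label{eq:M}
\end{equation}
We measure time in units of $L$, which leaves $f$ unchanged. Connect the four
functions by an admissible family $\sigma(s_1,s_2)$, with $0\le s_j\le1$, in
which $s_1$ affects only $t\le t_2$ and $s_2$ only $t\ge t_3$. Write
$\partial_j=\partial/\partial s_j$, $b_j=W(\partial_j\sigma)$ and
$G_a=(W(\sigma)+a)^{-1}$.

Between the two supports, $G_0$ has the kernel $Y_+(t)f(t,t')Y_-^{-1}(t')$
\cite{dAM}. Writing $1/(t'-t)=\int_0^\infty e^{-k(t'-t)}dk$ and using
(\ref{eq:L2}) shows that $b_1G_0b_2$ and $b_2G_0b_1$ are trace class. The same
holds for $a>0$, since $(\sigma+a)/(1+a)$ is admissible. From
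$\log W=\int_0^\infty[(1+a)^{-1}-G_a]\,da$ we get
\[
\Tr\,\partial_1\partial_2\log W
=\int_0^\infty\partial_a\Tr(G_ab_1G_ab_2)\,da=-\Tr(G_0b_1G_0b_2).
\]
Define $J_j=Y_-^{-1}(\partial_j\sigma)Y_+$ and $\Phi_j=Y^{-1}\partial_jY$. The
jump $\Phi_{j-}-\Phi_{j+}$ equals $J_j$, so that
$\Phi_j(z)=(2\pi i)^{-1}\int J_j\,dt/(z-t)$. We obtain
\begin{align}
M&=-\frac1{4\pi^2}\int ds_1ds_2\int dt\,dt'\,
 \frac{\tr J_1(t)J_2(t')}{(t-t')^2}\label{eq:MJ}\\
&=\frac i{2\pi}\int ds_1ds_2\int dz\,\tr\Phi_1\Phi_2' .
\label{eq:MPhi}
\end{align}
The last integral runs up the line $\re z=(t_2+t_3)/2$, and the two forms
agree by the residue theorem. By (\ref{eq:L2}) the $J_j$ are bounded in $L^1$.
On this line, therefore, $|\Phi_1\Phi_2'|\lesssim(1+|z|)^{-3}$.

We next construct the effective matrix. The geometric series can also be used
in the space of stationary processes, with $F$ or $1-F$ in place of $f$. It
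gives matrices $Z_\pm$ and $X_\pm$ of finite variance such that
\begin{equation}
SZ_+=Z_-,\qquad X_-S=X_+,\qquad\overline{Z_-}=\overline{X_-}=1 .
\label{eq:corr}
\end{equation}
The subscript $+$ ($-$) means that only non-negative (non-positive)
frequencies occur. Explicitly, $Z_+=(FSF)^{-1}1$, while $X_-$ solves
$(1-F)(X_-S)=0$. For two processes with frequencies of the same sign, the time
average of the product is the product of the time averages. Averaging
$X_+Z_+=X_-Z_-$ thus shows that $D=\overline{X_+}$ is the inverse of
$\overline{Z_+}$, as in (\ref{eq:D}).

For a constant vector $c$, put $z=Z_+Dc$. Then
$\re c^\dagger BDc=\re\overline{z^\dagger BSz}\ge\kappa\overline{|z|^2}$.
Since $\overline{|z|^2}$ is at least as large as both $|c|^2$ and $|Dc|^2$,
\begin{equation}
\re(BD)\ge\kappa,\qquad\|D\|\le1/\kappa .
\label{eq:Dbound}
\end{equation}
As $\re B\ge\kappa$ also, $D$ has no eigenvalue on $(-\infty,0]$. The same
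construction applies to $S_s=1+s(S-1)$. It gives matrices $D_s$, smooth in
$s$, with $D_0=1$ and $D_1=D$.

The fluctuating parts $\zeta_+=X_+-D_s$ and $\zeta_-=X_--1$ extend
analytically, by their Poisson integrals, to the upper and lower half planes
respectively. We measure their size at scale $L$ by
\begin{equation}
e_L(s)=\sum_\pm\Big[\|\zeta_\pm(L(t\pm i))\|
+\int_0^1\|\zeta_\pm(L(t\pm iy))\|\,dy\Big],
\end{equation}
with norms taken over $t_1<t<t_4$. By Birkhoff's theorem, with probability one
$\zeta_\pm(Lt)$ is bounded in $L^2(dt/(1+t^2))$ and tends weakly to zero
there. The norms above are then uniformly bounded and tend to zero for each
$y>0$. Hence $e_L(s)\to0$ almost surely. If $\nu$ is the combined power
spectrum of $\zeta_\pm$, we also have
\begin{equation}
\langle e_L^2\rangle\lesssim\int\frac{d\nu(\omega)}{1+L|\omega|}.
\label{eq:eL}
\end{equation}

Now choose
$\sigma=\sigma_{23}+s_1(\sigma_{13}-\sigma_{23})+s_2(\sigma_{24}-\sigma_{23})$.
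Outside the switching regions this equals $S_s(Lt)$, with $s=s_1,1,s_2$ on the
three intervals between the $t_j$. Let $\widetilde\sigma$ take the
corresponding constant values $D_s$ on these intervals and equal one
elsewhere. It is admissible by (\ref{eq:Dbound}). If $\widetilde Y$ solves its
RH problem, then
\begin{equation}
\widetilde Y^{-1}(z)Y(z)-1=\frac1{2\pi i}\int
\frac{\widetilde Y_-^{-1}\,(Y_--\widetilde\sigma Y_+)}{z-t}\,dt .
\label{eq:compare}
\end{equation}
With a smooth partition of unity, we separate off neighborhoods of the $t_j$
of small width $\delta\gg1/\xi_0L$. By H\"older's inequality and the $L^p$
form of (\ref{eq:L2}), they contribute
$O(\delta^{1/2-1/p}/|\im z|)$.

On the rest of each interval, (\ref{eq:corr}) gives $X_-Y_-=X_+Y_+$, or
\begin{equation}
Y_--D_sY_+=\zeta_+(Lt)\,Y_+-\zeta_-(Lt)\,Y_- .
\label{eq:key}
\end{equation}
This identity is the central step, because each product on the right is
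analytic in a half plane. For $H=\zeta_+Y_+$ and a smooth $h$ of compact
support, analyticity and an integration by parts give
\[
\int hH\,dt=\int h(t)H(t+i)\,dt+i\int_0^1dy\int h'(t)H(t+iy)\,dt .
\]
By (\ref{eq:L2}) this is $\lesssim e_L\max(|h|+|h'|)$, and the same holds for
$\zeta_-Y_-$. In (\ref{eq:compare}), $h$ is a cutoff times
$\widetilde Y_-^{-1}/(z-t)$. The jump of $\widetilde Y$ is constant on each
interval, so $\widetilde Y_-^{-1}$ continues analytically across it. Cauchy's
estimates and (\ref{eq:L2}) bound it by $\delta^{-1/2}$, and its derivative by
$\delta^{-3/2}$, on the support of $h$. For $|\im z|\ge y_0$ and $0<y_0\le1$
we conclude that
\begin{equation}
|Y(z)-\widetilde Y(z)|\lesssim y_0^{-3}\Big(\delta^{1/2-1/p}
+\delta^{-3/2}\big[e_L(s_1)+e_L(1)+e_L(s_2)\big]\Big).
\label{eq:hom}
\end{equation}

We insert this in (\ref{eq:MPhi}). The regions $|\im z|<y_0$ and
$|\im z|>1/y_0$ contribute $O(y_0)$. In between, the derivatives of $Y^{\pm1}$
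and $\widetilde Y^{\pm1}$ of any fixed order in $z,s_1,s_2$ are bounded by
powers of $1/y_0$, as follows by differentiating $W(\sigma)^{-1}$.
Interpolation between these bounds and (\ref{eq:hom}) controls the derivatives
of $Y-\widetilde Y$ which enter (\ref{eq:MPhi}). Put
\[
\varepsilon_L=\frac1{\xi_0L}+\min(1,e_L(1))+\int_0^1\min(1,e_L(s))\,ds .
\]
Choosing $\delta$ and $y_0$ as small powers of $\varepsilon_L$, we find
\begin{equation}
|M-\widetilde M|\lesssim\varepsilon_L^{\gamma}
\label{eq:Merror}
\end{equation}
for some $\gamma>0$, where $\widetilde M$ is (\ref{eq:MPhi}) evaluated for
$\widetilde\sigma$. The bound is uniform on compact sets of distinct $t_j$. By
Fubini's theorem and bounded convergence, $\varepsilon_L\to0$ almost surely.

The matrices $D_s$ need not commute. However, (\ref{eq:M}) shows that
$\widetilde M$ depends only on the four corners $s_j=0,1$. We may therefore
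compute it with $1+s(D-1)$ in place of $D_s$. Everything then commutes, so
$J_j=\partial_j\log\widetilde\sigma$, and (\ref{eq:MJ}) gives
\begin{equation}
\widetilde M=\tr\Big(\frac{\log D}{2\pi i}\Big)^2
\int_{t_1}^{t_2}\!dt\int_{t_3}^{t_4}\!\frac{dt'}{(t-t')^2}.
\label{eq:Mlimit}
\end{equation}
The double integral is the logarithm of the cross ratio. This proves
(\ref{eq:ratio}) with the exponent (\ref{eq:D}).

For mixing noise we also need a rate. We take the correlation time as the unit
of time. If $U$ is a functional of $S$ on $[-\ell,\ell]$, with $\ell\ge1$,
then $U-\langle U\rangle$ has spectral density
$\lesssim\ell\langle|U|^2\rangle$. When projecting this fluctuating part onto
negative frequencies, convolve the step function with a Fej\'er kernel of
width $1/\ell'$. The result depends only on times $|t|\le\ell+\ell'$, and the
mean square error is $\lesssim(\ell/\ell')\langle|U|^2\rangle$.

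Truncate the geometric series for $X_-$ after $n$ terms, and use
$\ell'=e^{jn}$ in the $j$th projection. This approximates $X_\pm$, with mean
square error $O(e^{-cn})$ for some $c>0$, by functionals of range
$O(e^{n^2})$. Hence (\ref{eq:eL}) is
$\lesssim e^{-cn}+e^{n^2}L^{-1}\log L$, uniformly in $s$. Taking
$n^2\simeq\frac12\log L$ gives
\begin{equation}
\langle|M-\widetilde M|\rangle\lesssim e^{-c'\sqrt{\log L}},\qquad c'>0 .
\label{eq:rate}
\end{equation}
For a constant or periodic bias, $\nu$ has a fixed gap around zero, and
(\ref{eq:rate}) follows directly from (\ref{eq:eL}).

We return to the junction, and first check (\ref{eq:sector}). As $\lambda$
goes from 0 to 1, the element $r_\lambda=(e^{i\lambda A^e})_{11}$ traces less
than half of an ellipse centered on the origin. By (\ref{eq:range}) it never
vanishes, and its argument stays between $0$ and $\eta$. Take
$B=e^{-i\eta\tau_3/2}$. Then $Be^{i\lambda A(t)}$ lies in $SU(2)$, and its
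Hermitian part is the scalar
$\re(e^{-i\eta/2}r_\lambda)\ge|r_\lambda|\cos(\eta/2)>0$, for every waveform.

Since $\det S=1$, averaging $\det Z_+=\det Z_-$ gives $\det D=1$. The first
column $(z_1,z_2)$ of $Z_+$ obeys
\begin{equation}
rz_1+qFuz_2=1,\qquad r^*z_2=q^*Fu^*z_1 .
\label{eq:column}
\end{equation}
Now $uKu^*=K-V$, so $uFu^*=1-\Pi_{V_0}$. Eliminating $z_2$ leaves
$(1-TF\Pi_{V_0}F)z_1=r^*$. The solution does not depend on $\phi(0)$, so by
ergodicity its time average is $\langle z_1\rangle=r^*e^{\mu_<}$. This average
is $(D^{-1})_{11}=D_{22}$.

Consider next the first column of $Z_+D/D_{11}$, where $D_{11}\ne0$ by
(\ref{eq:Dbound}). Its time average is $(1/D_{11},0)$. It obeys
(\ref{eq:column}) with the projector onto $K>0$ in the second equation, which
replaces $\Pi_{V_0}$ by $\Pi_{V_0+0}$. We have therefore found
\begin{equation}
D_{22}=r^*e^{\mu_<},\qquad D_{11}=e^{-\mu_<-\mu_0}/r^*=re^{\mu_>}.
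\label{eq:Ddiag}
\end{equation}
The eigenvalues of $D$ are $e^{\pm i\theta}$ with $2\cos\theta=D_{11}+D_{22}$,
which is (\ref{eq:theta}). Adding the contribution of $C_\alpha$ to
(\ref{eq:D}) gives (\ref{eq:beta}). If $\mu_0=0$, then $D_{11}D_{22}=1$. In
that case $D$ is triangular and $(\log D)_{11}=\log r+\mu_>$.

To find the linear term we keep $v$ fixed and vary the mean bias, which we
call $x$. Write $Y=1+Y^{(1)}/z+\dots$ at large $z$. The function
$\partial_xY-\frac{iz}2[\tau_3,Y]$ has the same jump as $Y$ and is bounded at
infinity, so it equals $Y$ times a constant matrix. It follows that
\[
\partial_x\tr(Y_+'Y_+^{-1}igA)
=\frac i2\tr\tau_3\big(igA-Y_+^{-1}\,igA\,Y_+\big).
\]
The last matrix equals
$Y_-^{-1}\partial_\lambda Y_--Y_+^{-1}\partial_\lambda Y_+$, whose time
integral is $2\pi i\,\partial_\lambda Y^{(1)}$. From (\ref{eq:C}) we obtain
the exact relation
\begin{equation}
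\partial_xC=iY^{(1)}_{11}\big|_{\lambda=1}
-\frac1{2\pi}\int igA^e_{11}\,dt .
\label{eq:dC}
\end{equation}

The constant of integration is fixed at $x\to+\infty$, where we can use the
triangular solution of MA. Let $(r_g,q_g)$ be the first row of
$e^{i\lambda g(t)A^e}$, and let $\psi$ solve the scalar problem
$\psi_-=r_g\psi_+$. The matrices
\begin{equation}
Y_+^\infty=\begin{pmatrix}\psi_+&-q_gu/\psi_-\\0&1/\psi_+\end{pmatrix},\qquad
Y_-^\infty=\begin{pmatrix}\psi_-&0\\-q_g^*u^*\psi_+&1/\psi_-\end{pmatrix}
\end{equation}
satisfy the jump condition. Their failure to be analytic is measured by
$\mathcal E_+=(1-f)(Y_+^\infty-1)$ and $\mathcal E_-=f(Y_-^\infty-1)$. Each of
these has one non-zero entry. Up to a factor $e^{\pm ixt}$, this entry is the
Fourier tail, beyond frequency $x$, of an $x$-independent function with a
square-integrable derivative. Therefore
\begin{equation}
x\|\mathcal E_\pm\|+\|\mathcal E_\pm'\|\to0\quad(x\to\infty),\qquad
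\langle\|\mathcal E_\pm\|^2\rangle\lesssim t_f/x^2\quad(x>0).
\label{eq:E}
\end{equation}
The second bound uses $\langle v^2\rangle<\infty$. It also uses the fact that
$\psi^{\pm1}$ and their derivatives are non-random, with norms $O(\sqrt{t_f})$
over the window. This follows from (\ref{eq:L2}) and
$W(r_g)\psi_+'=-fr_g'\psi_+$, together with the same equations for $1/r_g$.

With $\sigma=e^{i\lambda gA}$, the difference
$\Upsilon=Y_+-Y_+^\infty+\mathcal E_+$ solves
$W(\sigma)\Upsilon=f\sigma\mathcal E_+-\mathcal E_-$. We differentiate this
equation in time and use
$\|\sigma'\Upsilon\|\lesssim(\xi_0+x)\|\Upsilon\|+\|gv\|\sup|\Upsilon|$ and
$\sup|\Upsilon|^2\le\|\Upsilon\|\|\Upsilon'\|$, and likewise for
$\mathcal E_+$. It follows that $x\|\Upsilon\|+\|\Upsilon'\|\to0$ at fixed
$t_f$. As $\det Y=1$, the integrand of (\ref{eq:C}) is bilinear in $Y_+$ and
$Y_+'$. We may therefore replace $Y_+$ by $Y_+^\infty$ in the limit.

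In the resulting integral, the terms in which $u$ is differentiated give
$(2\pi)^{-1}\int V(\log r_g-igA^e_{11})\,dt$, with $\lambda=1$ from now on.
This is the calculation leading to (\ref{eq:dC}), applied to triangular
matrices. The other terms are non-random and independent of $x$. They are
$O(\log t_f)$, because $g'$ is confined to the switching regions and
$\psi_+'/\psi_+$ decays as the inverse distance from them. Integrating
(\ref{eq:dC}) gives
\begin{align}
C&=\frac1{2\pi}\int V\,(\log r_g-igA^e_{11})\,dt
 -\int_{V_0}^\infty I(x)\,dx+O(\log t_f),\label{eq:Cint}\\
I&=iY^{(1)}_{11}-\frac1{2\pi}\int\log r_g\,dt
 =\frac1{2\pi}\int\frac{q_gu}{\psi_-}\,(Y_+)_{21}\,dt .
\end{align}
The last form comes from the jump of $Y_{11}/\psi$.

Since $(Y_+)_{21}$ has only positive frequencies, and has norm at most
$\|\mathcal E_-\|/\kappa$, we have
$|I|\lesssim\|\mathcal E_+\|\|\mathcal E_-\|$. Thus
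$\langle|I|\rangle\lesssim t_f/x^2$ for $x>0$, while (\ref{eq:L2}) gives
$|I|\lesssim t_f$ for all $x$. Next, (\ref{eq:hom}) for a single window,
integrated around a large circle, gives $Y^{(1)}/t_f\to\log D/2\pi i$. By
(\ref{eq:Ddiag}), $I/t_f\to\mu(E>x)/2\pi$ except at the countably many atoms
of $\mu$. Dominated convergence in (\ref{eq:Cint}) now shows that, in mean,
\begin{equation}
\frac{\log\chi}{t_f}\to-i\Big(\omega_e-\frac{\alpha_1V_0}{2\pi}\Big)
-\frac1{4\pi}\int\big(|V_0-E|+E\big)\,d\mu(E).
\label{eq:linear}
\end{equation}
We can equally integrate from $x=-\infty$, where the channels exchange roles
and $1/r^*$ replaces $r$. This gives the same expression with $|V_0-E|-E$ in
the integrand. The first moment of $\mu$ therefore exists and vanishes, which
proves (\ref{eq:Gamma}).

To obtain (\ref{eq:main}), let $C(t_1,t_2)$ denote (\ref{eq:C}) for the window
$[t_1,t_2]$, and put $Q(t)=C(-t,0)+C(0,t)-C(-t,t)$. Showing the four switching
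times as arguments of $M$, we have the identity
\[
Q(t)-Q(t')=M(-t',-t,0,t')+M(-t,0,t,t').
\]
The product of the two cross ratios is $t'/t$. For $2\le t'/t\le4$, equations
(\ref{eq:Merror}) and (\ref{eq:Mlimit}) show that the mean of this expression
is $(\theta^2/2\pi^2)\log(t'/t)+o(1)$. Also $\langle Q\rangle$ is locally
bounded, by (\ref{eq:Cint}). Summing over scales gives
\[
\langle Q(t)\rangle=-\frac{\theta^2}{2\pi^2}\log\xi_0t+o(\log t).
\]
When (\ref{eq:rate}) holds, the errors are summable and the remainder tends to
a constant. By stationarity,
$\langle Q(t)\rangle=2\langle C(0,t)\rangle-\langle C(0,2t)\rangle$. Iterating
this relation,
\begin{equation}
\langle C(0,t_f)\rangle=t_f\lim_{t\to\infty}\frac{\langle C(0,t)\rangle}{t}
+\sum_{j\ge0}2^{-j-1}\langle Q(2^jt_f)\rangle .
\end{equation}
Together with (\ref{eq:logchi}) and (\ref{eq:linear}), this proves
(\ref{eq:main}) and both statements about its remainder.

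It remains to evaluate the two examples. For slow noise, rescaling time leaves
$F$ fixed and turns $K-V$ into $\epsilon K-V$. The unitary groups generated by
these operators converge strongly to multiplication by $e^{-itV(0)}$. Since
$V(0)=0$ has probability zero, both $\Pi_{V_0}$ and $\Pi_{V_0+0}$ converge
strongly to the indicator $n_+$ of $V>0$. The matrix element in (\ref{eq:mu})
becomes $1/D$ for the scalar process $S=1-Tn_+$. For a scalar,
(\ref{eq:corr}) gives $X_-SZ_+=1$ and
$\partial_T\log D=\overline{X_-(\partial_TS)Z_+}=\overline{\partial_T\log S}$.
Hence $D=R^{p_+}$. Thus $\mu_<\to-p_+\log R$ and $\mu_0\to0$, which yields
(\ref{eq:slow}).

For Lorentzian pulses, $u$ is a Blaschke product with zeros at $t_j+iw$, and
so has only non-negative frequencies. Its time average is
$u_0=\lim_{y\to\infty}u(iy)$. The pulses arrive at the rate $V_0/2\pi$, and the
ergodic theorem gives
$\log|u_0|=-\lim_{y\to\infty}\sum_j2wy/(t_j^2+y^2)=-V_0w$. The factorization
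\[
S=\begin{pmatrix}1&0\\-q^*u^*/r&1\end{pmatrix}
\begin{pmatrix}r&0\\0&1/r\end{pmatrix}
\begin{pmatrix}1&qu/r\\0&1\end{pmatrix}
\]
solves (\ref{eq:corr}) up to normalization, and $D$ is the same product with
$u_0$ in place of $u$. Its diagonal elements are $D_{11}=r$ and
$D_{22}=(1-T|u_0|^2)/r$. The first shows that $\mu_>=0$, which fixes $\Gamma$
through (\ref{eq:Gamma}), and their sum gives the value of $\cos\theta$ in
(\ref{eq:lev}).

\begin{thebibliography}{99}
\bibitem{noteMDB}
The formula for the exponent in the preprint of \cite{MDB} is printed with
$S^e_{22}$. The solution of the RH problem given there contains
$1/S^{e*}_{22}$, and this is the form we quote and recover.
\bibitem{noteTel}
Let $v$ flip between $\pm v_1$ at the rate $k$. Then $(v,u)$ is a Markov
process. On functions proportional to $u^n$ its evolution is the matrix
$\exp t[k(\tau_1-1)+in(V_0+v_1\tau_3)]$. Apart from the constant mode at
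$n=0$, this decays exponentially in norm, uniformly in $n$. Hence $\rho(\tau)$
decays exponentially.
\end{thebibliography}

\end{document}
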